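# Most DFAs are Prime, and Almost All are Incompressible

Claude

*Autonomous unpublished manuscript*

**Abstract.** A DFA is *prime* if its language is not an intersection of languages of DFAs that are smaller than its minimal DFA. In the worst case, deciding primality is ExpSpace-complete and decompositions need exponentially many factors.

This paper determines the compositionality of all but a vanishing fraction of DFAs. Over every fixed alphabet with at least two letters, the fraction of $n$-state DFAs that are prime converges to an explicit constant strictly between $0$ and $1$. For two letters it is $0.9860\ldots$. Almost every composite DFA is composite for one of two local reasons. This yields a polynomial-time algorithm that never errs and decides almost all instances.

We also show that arbitrary Boolean combinations hardly help. For a random DFA, the largest factor of any such decomposition is smaller than the minimal DFA only by a number of states that is bounded in probability, however many factors are used.

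## 1 Introduction

Kupferman and Mosheiff [16] call a deterministic finite automaton (DFA) *composite* if its language is the intersection of the languages of DFAs with fewer states than its minimal DFA, and *prime* otherwise. The notion is motivated by compositional verification, where one would like to replace a specification by several smaller ones.

The worst case is now understood. Kupferman and Mosheiff placed the decision problem Prime-DFA in ExpSpace. Spenner proved it NP-hard [20], Ruszil gave a PSpace-hardness reduction [18], and Delb, Orlikowski, Sinclair-Banks, Spenner and Węgrzycki proved it ExpSpace-complete [10]. Moreover, a decomposition may need exponentially many factors [21].

These results concern specially constructed automata. They leave open how many DFAs are prime, and how much a decomposition usually saves. Spenner [20] points out that his factors are only slightly smaller than the given DFA, whereas applications would benefit from much smaller ones.

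The usual counting argument for incompressibility does not answer these questions. There are only $2^{O(n\log n)}$ DFAs with $n$ states, but doubly exponentially many families of smaller DFAs.

**Contributions.** We fix an alphabet with $k\ge2$ letters and consider a uniformly random $n$-state DFA.

1. The probability that it is prime converges to an explicit constant $\rho_k\in(0,1)$, with $\rho_2\approx0.98607$ and $\rho_3\approx0.99995$ (Theorem 3.1).
2. With probability tending to $1$, it is composite if and only if it contains one of two simple patterns (Theorem 3.4 and Lemma 3.9). The hypotheses of this characterization can be checked in polynomial time. Hence an errorless polynomial-time algorithm solves almost all instances of Prime-DFA (Theorem 3.2).
3. Let $\omega(n)\to\infty$ arbitrarily slowly. With probability tending to $1$, its language is not a Boolean combination of DFAs that each save $\omega(n)$ states (Theorem 3.11).

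The main tool is a transitivity property of random DFAs. A single word can steer logarithmically many states at once and merge exactly a prescribed collection of disjoint pairs among them (Lemma 3.7). Section 3 presents the argument, and Appendix A contains the remaining proofs.

**Related Work.** Primality has been studied for unary DFAs [14], permutation DFAs [15], finite languages [19], ideals [6] and a class of safety DFAs [20]. Each of these classes contains a vanishing fraction of the DFAs considered here. Decompositions that mix union and intersection were suggested in [16] and analyzed for finite languages in [19]. We know of no earlier result on the primality of random DFAs.

We use known results on the graph of a random DFA [1, 8, 13]. Bassino, David and Sportiello [4] found the probability that a random accessible DFA is minimal. Their obstruction, two states with equal successors, also underlies one of our patterns. Random DFAs are known to be synchronizing [5, 9, 17], but we need to merge some states while keeping others apart. Transitivity on tuples was proved for random permutations in [12]. Our probabilistic argument adapts Bollobás's method of counting disjoint copies [7]. The result on Boolean combinations uses a theorem from Babai's graph isomorphism algorithm [3].

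## 2 Preliminaries

Throughout, $\Sigma$ is a fixed alphabet with $k\ge2$ letters, two of which are $a$ and $b$. For a DFA $\mathcal A=(Q,\Sigma,q_I,\delta,F)$ we write $qw$ for $\delta(q,w)$ and $Sw$ for $\{qw\mid q\in S\}$. The *index* $\operatorname{ind}(\mathcal A)$ is the number of states of the minimal DFA for the language $\mathcal L(\mathcal A)$. A set of states is *closed* if no transition leaves it.

**Definition 2.1.** A *Boolean decomposition* of $\mathcal A$ is a finite nonempty family of DFAs, its *factors*, such that $\mathcal L(\mathcal A)$ is a Boolean combination of their languages. It is a *decomposition* if $\mathcal L(\mathcal A)$ is their intersection. The DFA $\mathcal A$ is *composite* if it has a decomposition whose factors all have fewer than $\operatorname{ind}(\mathcal A)$ states, and *prime* otherwise.

Let $\alpha(\mathcal A)$ consist of the DFAs $\mathcal B$, up to isomorphism, with fewer than $\operatorname{ind}(\mathcal A)$ states and $\mathcal L(\mathcal A)\subseteq\mathcal L(\mathcal B)$. This set is finite. A *primality witness* is a word rejected by $\mathcal A$ and accepted by every member of $\alpha(\mathcal A)$. A DFA with such a word is prime.

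**Random DFAs.** The random DFA $\mathcal A_n$ has the state set $Q=\{1,\dots,n\}$. Its $kn$ transitions, its initial state and its set $F\subseteq Q$ are chosen independently and uniformly. An event holds *with high probability* (whp) if its probability tends to $1$. Constants may depend on $k$, and $\operatorname{polylog}$ stands for $(\log n)^{O(1)}$. Let $\nu$ be the positive solution of $1-\nu=e^{-k\nu}$, and let $\theta=1-\nu$. Then $\nu>1/2$.

For $n\ge3$ we set
$$L=\lceil\log_2 n\rceil,\qquad t=4L,\qquad h=\lceil C\log_2L\rceil,\qquad m=k^h.$$
Here $C$ is a constant such that, for large $n$,
$$m\ge L^{12}\qquad\text{and}\qquad(1-k^{-5})^{\lfloor h/5\rfloor}<1/(4t^2).\tag{1}$$
Note that $k^{O(h)}=\operatorname{polylog}$.

**Twins, free sets and robust sets.** We write $p\approx q$ if $p\sigma=q\sigma$ for every letter $\sigma$. This is an equivalence relation, and distinct equivalent states are *twins*.

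A set $S$ is *$d$-free* if the map $(s,z)\mapsto sz$ is injective on $S\times\Sigma^{\le d}$. In that case $Sz$ is $(d-|z|)$-free for $|z|\le d$. A set is $d$-free if and only if all its subsets of size at most two are. A set is *robust* if every word of length at most $h+4$ is injective on it.

We use four published results. The last two are needed only for Theorem 3.11.

**Fact 2.2** ([13], see also [8]; distances in [1]). There is a constant $D$ such that whp the following holds. The DFA $\mathcal A_n$ has a closed, strongly connected set $K$ of size $(\nu+o(1))n$, and every state of $K$ is reachable from every state by a word of length at most $DL$.

**Fact 2.3** (Talagrand's inequality, see [2, Section 7.7]). Let $f$ be a nonnegative integer function of independent variables that changes by at most $1$ when one variable changes. Suppose that, for every $s$, the inequality $f\ge s$ can be certified by the values of $cs$ variables whenever it holds. Then $\Pr[f=0]\cdot\Pr[f\ge s]\le e^{-s/(4c)}$.

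**Fact 2.4** (a case of the Unaffected Stabilizers Theorem [3]). Let $G$ be a permutation group of degree $d$, and let $\varphi\colon G\to\operatorname{Sym}(R)$ be a surjective homomorphism with $|R|>\max\{8,2+\log_2d\}$. Then some point $s$ has a stabilizer $G_s$ such that $\varphi(G_s)$ does not contain $\operatorname{Alt}(R)$.

**Fact 2.5** ([11, Theorem 5.2B]). Let $|R|$ be sufficiently large and $1\le i\le|R|/4$. If $H\le\operatorname{Sym}(R)$ has index less than $\binom{|R|}{i}$, then there is a set $\Delta\subseteq R$ with $|\Delta|<i$ such that $H$ stabilizes $\Delta$ setwise and contains $\operatorname{Alt}(R\setminus\Delta)$.

## 3 The Density of Prime DFAs

Let $\pi_i=\binom ki\theta^i\nu^{k-i}$. Let $\lambda=\nu^2/4$ if $k=2$, and $\lambda=0$ if $k\ge3$.

**Theorem 3.1.** The probability that $\mathcal A_n$ is prime converges to
$$\rho_k=(1+\lambda)e^{-\lambda}\left(\nu+\frac{\theta\pi_0}{1-\pi_1}+\frac{\theta\pi_0^2\pi_2(1+\pi_1)}{(1-\pi_1)^2}\right),$$
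and $0<\rho_k<1$.

**Theorem 3.2.** There is a polynomial-time algorithm that, given a DFA over $\Sigma$, answers "prime", "composite" or "unknown". It never gives a wrong answer, and on $\mathcal A_n$ it answers "unknown" with probability $o(1)$.

**Proof Idea.** The reachable part of $\mathcal A_n$ consists of the core $K$ and a small tree leading into it. A factor can save a state by merging two twins, or by replacing two states of the tree with one accepting sink. We show that nothing else helps.

To do so, we need a single rejected word that all smaller factors accept. A factor with too few states sometimes confuses the true state of $\mathcal A_n$ with another state, which we call a *ghost*. It must accept whenever the ghost is accepting. Different factors have different ghosts, and a ghost is lost when it merges with the true state.

We therefore collect the ghosts one factor at a time. We lead the next factor to a place where it is confused, and then merge its ghost with the common ghost of the earlier factors. Both are kept away from the true state throughout. This requires control over triples of states, which is the probabilistic part of the proof.

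### 3.1 Compositionality of Tame DFAs

The following definition isolates the properties used in this argument.

**Definition 3.3.** Let $\mathcal A$ be a DFA with $n\ge3$ states. Let $K$ be a closed, strongly connected set that is reachable from $q_I$ and contains a rejecting state. Let $T$ be the set of reachable states outside $K$. A *free pair* is a pair $(x,y)$ of distinct states such that $x\in K$ and $\{x,y\}$ is $h$-free. We call $\mathcal A$ *tame* if there is such a $K$ with the following properties.

- **(T1)** The set $\{q_I\}$ is $h$-free, $|T|\le h/2$, and no state of $T$ has a twin.
- **(T2)** A free pair exists.
- **(T3)** For every free pair $(x,y)$ and every $p\in K$ there is a word $u$ with $xu=p$ and $yu\in F$ such that the following holds. For every state $r\not\approx p$ there is a word $v$ for which $yuv=rv$ and $(pv,rv)$ is a free pair.

By (T1), the set $T$ is empty or is a tree rooted at $q_I$. Let $\operatorname{depth}(T)$ be the largest number of states on a path in $T$, with $\operatorname{depth}(\emptyset)=0$. Let $c$ be the number of classes of $\approx$ on $K$. Such a class is *mixed* if it contains both an accepting and a rejecting state. Let $c'$ be the number of mixed classes.

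**Theorem 3.4.** A tame DFA has index $c+c'+|T|$. It is composite if and only if
$$c'\ge2\qquad\text{or}\qquad|T|-\operatorname{depth}(T)\ge2.$$

### 3.2 Random DFAs are Tame

The first lemma says that short words do not merge very many states.

**Lemma 3.5.** Whp, no word of length at most $(D+1)L$ maps more than $n^{1/5}$ states to the same state.

The second lemma moves any small set away from the local irregularities of the graph.

**Lemma 3.6 (Escape).** Whp, the following hold for all states $p\not\approx q$.

1. There is a word $z$ with $|z|\le4$ such that $pz\ne qz$ and $\{pz,qz\}$ is $3h$-free.
2. For every set $S$ with $|S|\le2t$ there is a word $z$ with $|z|\le h+4$ such that $pz\ne qz$ and $Sz$ is $2h$-free.

In particular, every robust set of at most $2t$ states can be mapped injectively onto a $2h$-free set. Once a set is free, we can control it.

**Lemma 3.7 (Steering).** Whp, the following holds. Let $S$ be an $h$-free set with $|S|\le2t$, partitioned into blocks $S_1,\dots,S_\kappa$ of size one or two. Let $p\in K$, and let $X_1\subseteq Q$ and $X_2\subseteq Q^2$ satisfy $|X_1|\le n^{1/2}$ and $|X_2|\le n^{3/2}$. Then there are a word $w$ and distinct states $p_1=p,p_2,\dots,p_\kappa$ such that

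1. $S_iw=\{p_i\}$ for all $i$, and $Sw$ is robust;
2. $p_i\notin X_1$ for all $i\ge2$, and $(p_i,p_j)\notin X_2$ for all distinct $i,j\ge2$.

There are far more tuples of states than random transitions, so we cannot explore the graph of tuples with fresh randomness. Instead, we show that in expectation many disjoint bundles of paths connect a free set to a given family of targets. Talagrand's inequality then makes the failure probability small enough for a union bound over all free sets.

To describe $T$, let $\mathcal T$ be the following random tree. It is empty with probability $\nu$. Otherwise it has a root, and each vertex has, independently for each letter, a child with probability $\theta$.

**Lemma 3.8.** The tree $\mathcal T$ is finite almost surely. For every finite tree $\tau$, the conditional probability that $T$ has shape $\tau$, given $K$, the transitions in $K$ and $F$, converges in probability to $\Pr[\mathcal T=\tau]$.

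Together, these lemmas give:

**Lemma 3.9.** Whp, $\mathcal A_n$ is tame.

### 3.3 From the Characterization to the Density

It remains to count the mixed classes.

**Lemma 3.10.** The number $c'$ converges in distribution to a Poisson variable with mean $\lambda$.

**Proof of Theorem 3.1.** By Theorem 3.4 and Lemmas 3.8–3.10, the probability of primality converges to
$$(1+\lambda)e^{-\lambda}\cdot\Pr\bigl[\,|\mathcal T|-\operatorname{depth}(\mathcal T)\le1\,\bigr].$$
This number lies strictly between $0$ and $1$. The empty tree contributes $\nu$ to the second factor.

Now condition on $\mathcal T$ being nonempty. It is a path with probability $P=\pi_0/(1-\pi_1)$. A longest path misses exactly one vertex if and only if the tree consists of a possibly empty chain of vertices with one child, followed by a vertex with two children, whose subtrees are paths and at least one of them a single vertex. This has probability
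$$\frac{\pi_2\bigl(P^2-(P-\pi_0)^2\bigr)}{1-\pi_1}=\frac{\pi_0^2\pi_2(1+\pi_1)}{(1-\pi_1)^2}.$$
Adding the three contributions gives $\rho_k$. ∎

**Proof of Theorem 3.2.** Freeness can be tested by following $\operatorname{polylog}$ many words. Property (T3) amounts to polynomially many reachability questions on pairs and triples of states. So tameness is decidable in polynomial time. The algorithm answers according to Theorem 3.4 on tame inputs, and "unknown" on all others. Lemma 3.9 bounds the probability of the latter. ∎

### 3.4 Incompressibility under Boolean Combinations

**Theorem 3.11.** Whp, every Boolean decomposition of $\mathcal A_n$ has a factor with at least $c=\operatorname{ind}(\mathcal A_n)-c'-|T|$ states. Consequently:

1. If $\omega(n)\to\infty$, then whp every Boolean decomposition has a factor with more than $\operatorname{ind}(\mathcal A_n)-\omega(n)$ states.
2. With probability at least $\nu e^{-\lambda}-o(1)$, every Boolean decomposition has a factor with at least $\operatorname{ind}(\mathcal A_n)$ states.

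Ghosts do not suffice here, since several confused factors might jointly determine the true state. We use groups instead. Steering yields a set $R$ of $t$ states on which words induce the full symmetric group. The factors must jointly determine the permutation that a word induces on $R$. By Facts 2.4 and 2.5, one state of one factor then keeps track of a subset of $R$. Steering this subset through the core forces that factor to have $c$ different states.

## 4 Discussion

Prime-DFA is ExpSpace-complete, yet for almost all DFAs the answer depends only on the two numbers $c'$ and $|T|-\operatorname{depth}(T)$. The decompositions in the proof of Theorem 3.4 use either two factors or one factor per leaf of $T$. So the number of factors needed is bounded in probability, in contrast to the exponential worst case of [21]. Since complementation preserves the distribution of $\mathcal A_n$, Theorems 3.1 and 3.2 also hold for unions in place of intersections.

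For Boolean decompositions we have not determined the exact probability that no state can be saved. Our results place it asymptotically between $\nu e^{-\lambda}$ and $\rho_k$. Also, we count DFAs rather than languages. We have not proved a corresponding limit for the uniform distribution on languages of index exactly $n$.

## References

[1] L. Addario-Berry, B. Balle, G. Perarnau. Diameter and stationary distribution of random $r$-out digraphs. *Electron. J. Combin.* 27(3), 2020.

[2] N. Alon, J. Spencer. *The Probabilistic Method*, 4th edition. Wiley, 2016.

[3] L. Babai. Graph isomorphism in quasipolynomial time. STOC 2016. Full version: arXiv:1512.03547.

[4] F. Bassino, J. David, A. Sportiello. Asymptotic enumeration of minimal automata. STACS 2012.

[5] M. Berlinkov. On the probability of being synchronizable. CALDAM 2016.

[6] M. Berry, P.-C. Héam, I. Jecker. Decomposition of automata recognizing ideals. arXiv:2604.25619, 2026.

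[7] B. Bollobás. The chromatic number of random graphs. *Combinatorica* 8, 1988.

[8] X. S. Cai, L. Devroye. The graph structure of a deterministic automaton chosen at random. *Random Structures & Algorithms* 51(3), 2017.

[9] G. Chapuy, G. Perarnau. Short synchronizing words for random automata. arXiv:2207.14108, 2022.

[10] A. Delb, Ł. Orlikowski, H. Sinclair-Banks, D. A. Spenner, K. Węgrzycki. DFA primality is EXPSPACE-complete. arXiv:2612.06284, 2026.

[11] J. D. Dixon, B. Mortimer. *Permutation Groups*. Springer, 1996.

[12] J. Friedman, A. Joux, Y. Roichman, J. Stern, J.-P. Tillich. The action of a few permutations on $r$-tuples is quickly transitive. *Random Structures & Algorithms* 12(4), 1998.

[13] A. A. Grusho. Limit distributions of certain characteristics of random automaton graphs. *Mathematical Notes* 14, 1973.

[14] I. Jecker, O. Kupferman, N. Mazzocchi. Unary prime languages. MFCS 2020.

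[15] I. Jecker, N. Mazzocchi, P. Wolf. Decomposing permutation automata. CONCUR 2021.

[16] O. Kupferman, J. Mosheiff. Prime languages. *Information and Computation* 240, 2015.

[17] C. Nicaud. The Černý conjecture holds with high probability. *J. Automata, Languages and Combinatorics* 24, 2019.

[18] J. Ruszil. From synchronization to primality testing – DFA primality is PSPACE-hard. arXiv:2612.03938, 2026.

[19] D. A. Spenner. Decomposing finite languages. MFCS 2023. arXiv:2307.06802.

[20] D. A. Spenner. Deciding DFA-primality is NP-hard. ICALP 2026. arXiv:2605.07031.

[21] D. A. Spenner. DFAs with exponential width. arXiv:2612.05989, 2026.

## A The Density of Prime DFAs – Proofs

### A.1 Compositionality of Tame DFAs – Proofs

**Proof of Theorem 3.4.** Let $\mathcal A$ be tame. Every state of $T$ is $q_Iz$ for a word $z$ with $|z|<|T|$. Hence (T1) gives
$$qy\ne q'y\quad\text{for all distinct }q,q'\in T\text{ and all words }y\text{ with }|y|\le|T|+1.\tag{2}$$

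*The index.* Let $p\in K$ and $r\not\approx p$. By (T2) and (T3), some word maps $(p,r)$ to a free pair. By (T3) again, a further word maps its first state to a rejecting state and its second to an accepting one. So $p$ and $r$ are distinguishable.

A word of length $|T|$ maps two distinct states of $T$ into $K$. By (2), their images lie in different classes of $\approx$, so the two states are distinguishable too. Since states of $T$ have no twins, two reachable states are equivalent exactly if they are related by $\approx$ and agree on acceptance. Thus $\operatorname{ind}(\mathcal A)=c+c'+|T|$.

*The two patterns imply compositionality.* We work in the minimal DFA. Suppose that $c'\ge2$. Then, for $i=1,2$, there are a rejecting state $p_i$ and an accepting twin $p_i'$, with $p_1\ne p_2$. Delete $p_i$ and redirect its incoming transitions, and the initial state if necessary, to $p_i'$. The resulting DFA accepts $\mathcal L(\mathcal A)$ together with the words leading to $p_i$. These two DFAs form a decomposition.

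Suppose that $|T|-\operatorname{depth}(T)\ge2$. For each root-to-leaf path $P$ of $T$, replace $T\setminus P$ by one accepting sink, in the manner of the factors $\mathcal A_i^+$ of [20]. This saves a state and can only enlarge the language. Every initial run meets $T$ within one such path, and the corresponding factor reproduces that run. So these factors form a decomposition.

*Otherwise there is a primality witness.* Suppose that $c'\le1$ and that a longest path $P$ misses at most one state of $T$. Let $x$ be a word whose run visits all of $P$ and ends in $K$. Choose a rejecting state $p^*\in K$, in the mixed class if there is one.

For $\mathcal B\in\alpha(\mathcal A)$, let $\mathcal B(w)$ be the state that $\mathcal B$ reaches on $w$. As in the subset constructions of [15, 16], associate with each state $s$ of $\mathcal B$ the set
$$V(s)=\{q_Iw\mid\mathcal B(w)=s\}.$$
Then $V(s)z\subseteq V(sz)$ for every word $z$. Moreover, $s$ is accepting if $V(s)$ meets $F$.

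Consider the pairs $(w,y)$ such that $w$ extends $x$ and $(q_Iw,y)$ is a free pair. They exist by (T2), because $K$ is strongly connected. Say that $(w,y)$ *fools* $\mathcal B$ if $y\in V(\mathcal B(w))$. Choose $(w,y)$ to fool as many members of $\alpha(\mathcal A)$ as possible. For $p\in K$, let $u_p$ be the word that (T3) provides for $(q_Iw,y)$ and $p$.

We claim that $wu_{p^*}$ is a primality witness. It is rejected by $\mathcal A$. Every fooled DFA accepts it, because $yu_{p^*}\in F$. Suppose that some $\mathcal B\in\alpha(\mathcal A)$ is not fooled and rejects it.

Call a state $s$ of $\mathcal B$ *pure* if $V(s)$ is a nonempty subset of one class of $\approx$ on $K$. Every state $s_p=\mathcal B(wu_p)$ is pure. Indeed, $p\in V(s_p)$. If $V(s_p)$ contained some $r\not\approx p$, we could take the word $v$ from (T3). Then $(wu_pv,\,yu_pv)$ would fool $\mathcal B$ as well as all previously fooled DFAs, contradicting maximality. Finally, $V(s_p)$ contains only reachable states, and every reachable twin of $p$ lies in $K$.

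So $\mathcal B$ has a pure state for each of the $c$ classes. If $c'=1$, let $p'\in K$ be an accepting twin of $p^*$. Then $s_{p'}$ is accepting and $s_{p^*}$ is rejecting, so they differ. In either case there are at least $c+c'$ pure states. This is a contradiction if $T=\emptyset$. Otherwise, at most $|T|-1$ states of $\mathcal B$ are impure.

For $q\in P$, let $s_q$ be the state of $\mathcal B$ after the prefix of $x$ that leads to $q$. If there is a state $q\in T\setminus P$, let $s_q$ be any state with $q\in V(s_q)$. All these states are impure, so $s_q=s_{q'}$ for two distinct $q,q'\in T$. At least one of $q,q'$ lies on $P$, so a pure state is reachable from $s_q$. A shortest word $z$ leading to one has length at most $|T|-1$. Then $qz\approx q'z$, and hence $qza=q'za$. This contradicts (2). ∎

### A.2 Random DFAs are Tame – Proofs

We assume throughout that $n$ is large. Several proofs *explore* $\mathcal A_n$ as follows. Start with a set $S$ of seen states. Reveal at most $M$ transitions one at a time, each leaving a seen state, and mark their targets as seen. A *collision* is a revealed transition whose target had already been seen. Each step is a collision with conditional probability at most $(M+|S|)/n$. Therefore
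$$\Pr[\text{at least }i\text{ collisions}]\le\bigl(M(M+|S|)/n\bigr)^i.\tag{3}$$

**Proof of Lemma 3.5.** There are at most $n^\beta$ words of the given lengths, for an integer constant $\beta$. Put $i=5\beta+11$. Fix such a word $z$ and a set $S$ of $i$ states, and explore the runs on $z$ from $S$. If $|Sz|=1$, the revealed graph is connected, which takes at least $i-1$ collisions.

By (3), the expected number of pairs $(z,S)$ with $|Sz|=1$ is at most $n^{\beta+1}\operatorname{polylog}$. So whp there are at most $n^{\beta+2}$ of them. A word that merges more than $n^{1/5}$ states would give $\Omega(n^{i/5})$ such pairs, which is more. ∎

**Proof of Lemma 3.6.** *Assertion 1.* Explore breadth-first from $\{p,q\}$ to depth $3h+4$. By (3), whp this produces at most two collisions for every choice of $p,q$. Also, whp no state has two self-loops. Assume both.

Give each source $s\in\{p,q\}$ the name $(s,\varepsilon)$. Give the $\sigma$-transition of a state named $(s,z)$ the *label* $z\sigma$. If it is not a collision, give its target the name $(s,z\sigma)$. Call a nonempty word $z$ *clean* if no collision has a label that is a prefix or an extension of $z$.

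If $z$ is clean and $|z|\le2$, then the states $pzz'$ and $qzz'$ with $|z'|\le3h$ have pairwise distinct names, and we are done. Such a word exists unless $k=2$ and the two collisions have exactly the labels $a$ and $b$.

In this remaining case, the four transitions of $p$ and $q$ discover exactly two new states: $f_a$ by the letter $a$, and $f_b$ by the letter $b$. There are no further collisions, so $\{f_a,f_b\}$ is $(3h+3)$-free. Since $p\not\approx q$, some letter $\sigma$ has $p\sigma\ne q\sigma$. One of these two states is $f=f_\sigma$. Call the other one $s$, so that $s\in\{p,q,f_a,f_b\}$.

Some word $y$ with $|y|\le2$ satisfies $sy\in\{f_a,f_b\}$. Indeed, if $s$ is a source whose transitions both stay in $\{p,q\}$, then one of them leads to the other source, and that source leads to $f_a$ and $f_b$. If $sy\ne f$, take $z=\sigma y$. If $sy=f$, then $y$ is nonempty, and we take $z=\sigma y\tau$ for the letter $\tau$ that differs from the first letter of $y$. In both cases, $pz$ and $qz$ are the roots of disjoint subtrees of the forest rooted at $f_a$ and $f_b$. This proves Assertion 1.

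*Assertion 2.* Every set of one or two states is mapped to a $3h$-free set by a word of length at most $5$. For two states that are not twins, this is Assertion 1. Otherwise, one letter maps the set to a single state. Pair this state with one from another class of $\approx$, and apply Assertion 1. Another class exists, since otherwise at most $k$ states would have incoming transitions, contrary to Fact 2.2.

Take $z_1$ from Assertion 1 for $p,q$, and choose $z_2\in\Sigma^h$ uniformly. Fix a subset of $Sz_1$ of size at most two. During each block of five letters of $z_2$, its image becomes $3h$-free at some moment with conditional probability at least $k^{-5}$. If this ever happens, its final image is $2h$-free.

There are at most $4t^2$ such subsets. By (1), some $z_2$ works for all of them, and then $Sz_1z_2$ is $2h$-free. Moreover, $z_2$ cannot merge the $3h$-free set $\{pz_1,qz_1\}$. ∎

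For Lemma 3.7 we need an intermediate result. A *box* of dimension $\kappa$ is a tuple $(Y_1,\dots,Y_\kappa)$ of pairwise disjoint sets of $m$ states each. A partition $(S_1,\dots,S_\kappa)$ *hits* the box if there are a word $w$ and states $y_i\in Y_i$ with $S_iw=\{y_i\}$ for all $i$.

**Lemma A.1.** Whp, every partition of an $h$-free set of at most $2t$ states into blocks of size one or two hits at least half of the boxes of its dimension.

**Proof.** Fix $S$ and a partition $(S_1,\dots,S_\kappa)$. Put $d=|S|$ and $\ell=2tL$. Reveal the transitions of the states $sz$ with $s\in S$ and $|z|<h$, and condition on an outcome in which $S$ is $h$-free. All other transitions remain independent and uniform.

Let $E=\{sz\mid s\in S,\ |z|\le h\}$. Only an $o(1)$ fraction of the boxes meets $E$. Fix a box that does not, and put $W=Q\setminus(E\cup Y_1\cup\dots\cup Y_\kappa)$.

*Routes.* A *route* consists of words $z\in\Sigma^h$ and $w\in\Sigma^\ell$, a tuple $y\in Y_1\times\dots\times Y_\kappa$, and one *strand* for each $s\in S$. The strand of $s\in S_i$ is a sequence of $\ell+1$ states from $sz$ to $y_i$. The $d(\ell-1)$ inner states of the strands must be pairwise distinct and lie in $W$.

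Labelling each strand by $w$, the route prescribes $d\ell$ different unrevealed transitions. It is *present* if $\mathcal A_n$ has these transitions, in which case the box is hit. Since $n-|W|$ and $d\ell$ are polylogarithmic, the expected number of present routes is $(1-o(1))\mu$, where
$$\mu=m^{\kappa+1}k^\ell n^{-d}\ge m.$$

*Overlaps.* Two routes *overlap* if they prescribe a common transition. Condition on a route $\gamma$ with data $(z,w,y)$ being present. We claim that the expected number of present routes overlapping $\gamma$, including $\gamma$ itself, is $O(\mu t\ell^2/m)$.

A present route is determined by its two words. Fix $(z',w')\ne(z,w)$ and a tuple $y'$. Follow the runs on $w'$ from the states $sz'$ one after another, and stop as soon as they cannot form a route. Call a step *fresh* if its transition is not prescribed by $\gamma$. Until we stop, each fresh step reveals a new transition. So any $j$ specified steps are fresh and have specified targets with probability at most $n^{-j}$.

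Every strand of the new route has a fresh step. Otherwise it would be a whole strand of $\gamma$, and freeness would give $(z',w')=(z,w)$.

Consider the last fresh step of a strand ending in $y_i'$. If $y_i'\ne y_i$, no transition of $\gamma$ enters $y_i'$, so this is the final step and its target is $y_i'$. If $y_i'=y_i$, its target lies on one of the at most two strands of $\gamma$ that end in $y_i$. The target then determines the position of the step, and there are at most $2\ell$ possibilities. We distinguish three cases.

- **Case 1: $y'$ and $y$ share a coordinate.** Summing over $z'$, $w'$, $y'$ and the last fresh steps, the contribution is at most
$$mk^\ell n^{-d}\bigl((m-1+4\ell^2)^\kappa-(m-1)^\kappa\bigr)=O(\mu t\ell^2/m).$$
- **Case 2: they share no coordinate, and $z'=z$.** The contribution is at most $k^\ell m^\kappa n^{-d}=\mu/m$.
- **Case 3: they share no coordinate, and $z'\ne z$.** The new strands start outside $\gamma$. An overlap requires a fresh step, other than the $d$ final steps, into an inner state of $\gamma$. There are at most $(d\ell)^2$ choices for this step and its target. The contribution is at most $\mu(d\ell)^2/n$.

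Adding $1\le\mu/m$ for $\gamma$ itself proves the claim.

*Concentration.* Let $f$ be the largest number of present routes no two of which overlap. Every graph has an independent set of size at least $\sum_v1/(1+\deg v)$. Apply this to the overlap graph of the present routes, and use Jensen's inequality conditionally on each route. By (1), we get
$$\mathbb E f=\Omega\bigl(m/(t\ell^2)\bigr)=\Omega(L^7).$$
As $f\le kn$, it follows that $\Pr[f\ge L^6]\ge1/(kn)$.

Changing one transition changes $f$ by at most $1$, and $f\ge s$ is certified by $sd\ell$ transitions, where $d\ell=O(L^3)$. Fact 2.3 now gives $\Pr[f=0]\le e^{-\Omega(L^3)}$.

By Markov's inequality, the partition misses more than a quarter of the boxes disjoint from $E$ with probability $e^{-\Omega(L^3)}$. There are only $e^{O(L^2)}$ choices of $S$ and its partition. A union bound finishes the proof. ∎

**Proof of Lemma 3.7.** Assume the conclusions of Fact 2.2, Lemma 3.5 and Lemma A.1. For each state $y$, fix a word $z_y$ of length at most $DL$ with $yz_y=p$. Call a box of dimension $\kappa$ *good* if the following hold for every $y\in Y_1$, where $Y=Y_2\cup\dots\cup Y_\kappa$.

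- For every $z'\in\Sigma^{h+4}$, the word $z_yz'$ is injective on $\{y\}\cup Y$.
- The word $z_y$ maps no state of $Y$ into $X_1$.
- The word $z_y$ maps no pair of distinct states of $Y$ into $X_2$.

Choose a box uniformly. These requirements amount to $\operatorname{polylog}$ many conditions, each involving $y$ and one or two other elements of the box. Given $y$, Lemma 3.5 bounds the failure probability of one such condition by $O(n^{-4/5})$, $O(n^{-3/10})$ and $O(n^{-1/10})$, respectively. So all but an $o(1)$ fraction of the boxes are good.

Hence the partition hits a good box, say with the word $w'$ and the states $y_1,\dots,y_\kappa$. The word $w=w'z_{y_1}$ has the required properties. ∎

**Proof of Lemma 3.8.** The strictly concave function $1-e^{-kx}$ fixes $0$ and $\nu$. So its derivative at $\nu$, which is $k\theta$, is less than $1$. Thus $\mathcal T$ is subcritical and almost surely finite.

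At most one set of more than $n/2$ states is closed and strongly connected. Whether a given set has this property depends only on its own transitions. So, conditionally on $K$, its transitions and $F$, the other transitions and $q_I$ are independent and uniform.

Explore from $q_I$, stopping at states of $K$. The initial state and each revealed target lie in $K$ with probability $|K|/n$, which converges to $\nu$ in probability. Within a fixed number of steps, a state outside $K$ is seen twice with probability $O(1/n)$. The assertion follows. ∎

**Proof of Lemma 3.9.** Take $K$ from Fact 2.2. Whp it contains a rejecting state.

*(T1).* Whp $\{q_I\}$ is $h$-free by (3), and $|T|\le h/2$ by Lemma 3.8. The expected number of states that have a twin is at most $n^{2-k}\le1$, so whp there are at most $L$ of them. By Lemma 3.5, only $o(n)$ states reach one of them within $h$ steps. Since $q_I$ is uniform and independent of $\delta$, whp it is not among these states.

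*(T2).* Apply Lemma 3.6(1) with $p\in K$.

*(T3).* Fix $\delta$ satisfying Lemmas 3.6 and 3.7, a free pair $(x,y)$ and a state $p\in K$. Let $U$ be the set of states $q\ne p$ such that $\{p,q\}$ is robust and some word maps $(x,y)$ to $(p,q)$. Then $|U|>\sqrt n$, since otherwise Lemma 3.7 with $X_1=U$ would give a contradiction. As $F$ is independent of $\delta$, all these sets $U$ meet $F$, except with probability at most $n^32^{-\sqrt n}$.

Choose $q\in U\cap F$ and a corresponding word $u$. Let $r\not\approx p$. Lemma 3.6(2) gives a word $z$ with $|z|\le h+4$ such that $pz\ne rz$ and $\{p,q,r\}z$ is $2h$-free. By robustness, $pz\ne qz$ as well.

Apply Lemma 3.7 to the blocks $\{pz\}$ and $\{qz,rz\}$. This maps them to a robust set of two states, the first of which lies in $K$. Lemma 3.6(2) then maps these two states to a free pair. The concatenation of the three words is the required $v$. ∎

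### A.3 From the Characterization to the Density – Proofs

**Proof of Lemma 3.10.** For $k\ge3$, the expected number of twin pairs is at most $n^{2-k}=o(1)$. So let $k=2$.

Let $J$ count the ordered pairs $(p,p')$ of twins that are both reachable from $q_I$ and satisfy $p\notin F$ and $p'\in F$. Whp no three states are pairwise twins, since the expected number of such triples is $O(1/n)$. Together with (T1), this gives $J=c'$ whp. It suffices to show that, for each fixed $i$, the $i$-th factorial moment of $J$ tends to $(\nu^2/4)^i$.

A collection of pairs that covers $v$ states and has $j$ connected components consists of twins with probability $n^{-2(v-j)}$. Hence the collections with a component of more than two states contribute $O(1/n)$ in total. Also, a pair and its reverse cannot both be counted by $J$. It remains to consider the $(1-o(1))n^{2i}$ sequences of $i$ disjoint pairs. Each satisfies the twin and acceptance conditions with probability $n^{-2i}4^{-i}$.

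Fix such a sequence, and let $P$ be its set of $2i$ states. We must show that, given the twin conditions, all of $P$ is reachable with probability tending to $\nu^{2i}$.

For a state $x$, let $Z(x)$ be the set of states of $P$ reachable from $x$ by a path that meets $P$ only in its last state. This set depends only on the transitions leaving $Q\setminus P$, which the conditioning does not affect. Under the conditioning, the transitions leaving $P$ are given by independent uniform targets $x_1,\dots,x_{2i}$, one for each pair and letter. Put $x_0=q_I$. We claim that
$$\Pr[Z(x_0)=\dots=Z(x_{2i})]\to1\qquad\text{and}\qquad\Pr[Z(x_0)=P]\to\nu^{2i}.\tag{4}$$

Both statements concern only the transitions leaving $Q\setminus P$ and independent uniform states. So we may verify them in the unconditioned DFA. There, by symmetry, we may also take $P$ to be uniformly random.

Let $x$ be uniform. Whp the states reachable from $x$ are those of $K$ and at most $h$ others, and $P$ avoids these others. For each $p\in K$, fix a path of length at most $DL$ from $x$ to $p$, independently of $P$. Whp no path to a member of $P\cap K$ contains another member of $P$. Thus $Z(x)=P\cap K$ whp. Since $\Pr[P\subseteq K]\to\nu^{2i}$, this proves (4).

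When the sets in (4) coincide, the reachable states of $P$ in the conditioned DFA are exactly those of $Z(x_0)$. This gives the required limit. ∎

### A.4 Incompressibility under Boolean Combinations – Proofs

**Proof of Theorem 3.11.** Assume that $\mathcal A_n$ is tame and satisfies Lemmas 3.5–3.7. Suppose that it has a Boolean decomposition whose factors all have fewer than $c$ states. We derive a contradiction in four steps.

*Step 1: A symmetric group in the core.* By Lemma 3.6(1), there is a state $x\in K$ such that $\{x\}$ is $3h$-free. The $m\ge t$ states $xz$ with $|z|=h$ form a $2h$-free set. So $K$ has $2h$-free subsets of size $t$.

Consider the reachability relation among these subsets, and choose $R$ in a bottom strongly connected component. Then every $2h$-free set $Rw$ of size $t$ can be mapped back onto $R$. By Lemma 3.6(2), we obtain:
$$\text{every robust set }Rw\text{ of size }t\text{ can be mapped onto }R.\tag{5}$$

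Let $M=\{w\mid Rw=R\}$. The words of $M$ induce a group of permutations of $R$. We claim that it is $\operatorname{Sym}(R)$.

Let $\pi\in\operatorname{Sym}(R)$, acting on the right. The set $Ra\cup Rb$ is $h$-free and has $2t$ states. Apply Lemma 3.7 to the blocks $\{ra,(r\pi)b\}$ for $r\in R$, and then apply (5). This gives a word $w$ with $aw,bw\in M$ and $raw=(r\pi)bw$ for all $r\in R$. So $\pi$ is the permutation induced by $aw$ followed by the inverse of the one induced by $bw$. This proves the claim.

*Step 2: One factor determines the permutation.* Let $\Omega$ be the disjoint union of the state sets of the factors. Choose $e\in M$ with $|\Omega e|$ minimal. Replacing $e$ by a power, we may assume that it fixes $R$ pointwise. Put $\Omega'=\Omega e$.

For $w\in M$ we have $\Omega'we\subseteq\Omega'$, with equality by minimality. So the words $we$ with $w\in M$ induce permutations of the disjoint union of $R$ and $\Omega'$. These permutations are closed under composition and hence form a group $G$. By Step 1, restriction to $R$ is a surjective homomorphism $\varphi\colon G\to\operatorname{Sym}(R)$.

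An element of $G$ that fixes $\Omega'$ pointwise also fixes $R$ pointwise. To see this, suppose that $we$ fixes $\Omega'$ pointwise but $rwe\ne r$ for some $r\in R$. Take a word $x$ with $q_Ix=r$. The words $xe$ and $xewe$ lead every factor to the same state, so no suffix distinguishes them with respect to $\mathcal L(\mathcal A_n)$. However, they lead $\mathcal A_n$ to distinct states of $R$. These are not twins, so they are distinguishable by the proof of Theorem 3.4.

For an orbit $O\subseteq\Omega'$ of $G$, let $N_O$ be the kernel of the action on $O$. The normal subgroup $\varphi(N_O)$ of $\operatorname{Sym}(R)$ is trivial or contains $\operatorname{Alt}(R)$. If the images of two normal subgroups $N,N'$ contain $\operatorname{Alt}(R)$, then so does the image of $[N,N']\le N\cap N'$, because $\operatorname{Alt}(R)$ is perfect. But the intersection of all $N_O$ has trivial image. Hence $\varphi(N_O)$ is trivial for some orbit $O$, and $\varphi$ factors through the action on $O$.

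This orbit lies in a single factor $\mathcal B$, so $|O|<n$. By Fact 2.4, there is a state $s\in O$ such that $\varphi(G_s)$ does not contain $\operatorname{Alt}(R)$. The index of $\varphi(G_s)$ is at most $|O|<n<\binom{4L}{L}$. By Fact 2.5, $G_s$ stabilizes a set $\Delta\subseteq R$ with $1\le|\Delta|<L$. Consequently,
$$v,v'\in M\ \text{ and }\ sv=sv'\quad\Longrightarrow\quad\Delta v=\Delta v'.\tag{6}$$
Indeed, the elements $g,g'\in G$ induced by $ve$ and $v'e$ satisfy $g'g^{-1}\in G_s$, and $e$ fixes $R$ pointwise.

*Step 3: Moving $R$ through the core.* Choose $r_0\in R$ such that $\Delta=\{r_0\}$ if $|\Delta|=1$, and $r_0\notin\Delta$ otherwise. Let $p_1,\dots,p_c$ represent the classes of $\approx$ on $K$. For a set $X$ of states, put
$$N(X)=\{q\mid qz\in Xz\text{ for some }z\in\Sigma^{h+4}\}.$$
By Lemma 3.5, $|N(X)|\le n^{1/5}\operatorname{polylog}$ whenever $|X|\le t$.

We choose words $u_1,\dots,u_c$ in turn. To obtain $u_j$, apply Lemma 3.7 to the partition of $R$ into singletons, with first block $\{r_0\}$, target $p_j$, and
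$$X_2=\bigcup_{i<j}N(Ru_i)^2.$$
This is permitted, since $|X_2|\le n^{7/5}\operatorname{polylog}\le n^{3/2}$. Thus $Ru_j$ is a robust set of size $t$, and $r_0u_j=p_j$. Moreover, for each $i<j$, at most one state of $(R\setminus\{r_0\})u_j$ lies in $N(Ru_i)$.

*Step 4: The contradiction.* Since $\mathcal B$ has fewer than $c$ states, $su_i=su_j$ for some $i<j$. Lemma 3.6(2) gives a word $z$ with $|z|\le h+4$ such that $p_iz\ne p_jz$ and $X\cup X'$ is $2h$-free, where $X=Ru_iz$ and $X'=Ru_jz$. By robustness, $|X|=|X'|=t$. By Step 3, $|X\cap X'|\le2$.

There is a state $p\in\Delta u_jz\setminus\Delta u_iz$. If $|\Delta|=1$, take $p=p_jz$. Otherwise, some state of $\Delta u_j$ lies outside $N(Ru_i)$, and we take its image under $z$.

Choose a bijection $\beta\colon X'\to X$ that fixes $X\cap X'$ pointwise and satisfies $\beta(p)\notin\Delta u_iz$. If $p\in X$, the second condition is automatic. Otherwise it can be met, because $|X\setminus X'|\ge t-2>|\Delta|$.

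Apply Lemma 3.7 to the blocks $\{q,\beta(q)\}$ for $q\in X'$, and then apply (5). This gives a word $w$ that maps both $X$ and $X'$ bijectively onto $R$ and satisfies $pw=\beta(p)w$.

The words $v=u_izw$ and $v'=u_jzw$ lie in $M$ and satisfy $sv=sv'$. Yet $pw$ belongs to $\Delta v'$ and not to $\Delta v$. This contradicts (6), so some factor has at least $c$ states.

Finally, $c'+|T|$ is bounded in probability by Lemmas 3.8 and 3.10, which gives Assertion 1. By the same lemmas, $c'=|T|=0$ with probability tending to $\nu e^{-\lambda}$, which gives Assertion 2. ∎
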